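# Spectra of Random Matrices Close to Orthogonal, Unitary or Symplectic and Resonance Statistics at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of $A=U\sqrt{1-T}$, where $U$ is a random element of a classical compact group of large size $N$ and $T$ is a fixed matrix of arbitrary rank. Assuming only that $\det(1-xT)$ has a nondegenerate limit, we derive all correlation functions on the scale $1/N$ around $z=1$. They are determinants for $U(N)$. They are Pfaffians for $Sp(N)$ and for each component of $O(N)$, where real and complex eigenvalues coexist. The orthogonal result also describes the resonances of the Gaussian ensemble of class D. We find the mean number of real eigenvalues in closed form, and thereby correct a square-root law conjectured for Andreev resonances.

PACS numbers: 03.65.Nk, 05.45.Mt, 74.45.+c

A linear system that exchanges waves with its surroundings relaxes through resonances, the poles of its scattering matrix. They are the eigenvalues of the operator that propagates the internal state when no wave is sent in [1,2]. In continuous time this operator is an effective Hamiltonian $H-i\kappa$. In discrete time it is

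$$A=U\sqrt G,\qquad G=1-T,\qquad T={\rm diag}(T_1,\dots,T_N),\tag{1}$$

where $U$ describes the closed system and the $T_a$ are transmission coefficients. The rank $M$ of $T$ counts the open channels.

For chaotic motion without time-reversal invariance, $U$ is drawn at random from a compact group. The group is $U(N)$ for a normal system. For a superconducting system it is $O(N)$ or $Sp(N)$, the classes D and C of [3]. In the orthogonal case some eigenvalues of $A$ are exactly real. The positive ones correspond to resonances pinned at zero energy.

Much is known for $U(N)$. Ideal coupling, $T_a\in\{0,1\}$, was solved by Życzkowski and Sommers [4]. Fyodorov [1] found all correlation functions for one channel of arbitrary strength. Fyodorov and Sommers [5] extended this to any fixed $M$, recovering the continuous-time statistics of [6]. For general $T$ there are finite-$N$ formulas for the mean and joint densities [7].

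For the other two groups, Pfaffian correlation functions are known at ideal coupling [8,9] and for related matrix products [10]. For one non-ideal channel, Killip and Kozhan [11] obtained joint densities, and Li and Valkó [12] described the orthogonal scaling limit as the zero set of a random entire function. We know of no formula for the correlation functions at prescribed non-ideal coupling, even for $M=1$. For $M$ channels of equal transmission $T$ in class D, with $1\ll MT\ll N$, Mi, Pikulin, Marciani and Beenakker [13] conjectured that the mean number of pinned resonances is

$$\sqrt{\frac{MT}{8\pi}}\;\ln\frac1{1-T}.\tag{2}$$

Our aim is to solve the local problem for all three groups with no restriction on the rank. The results are Eqs. (13), (14) and (22). The first contains the scaling limits of [1,5]. The last leads to the exact count (24), which shows that the factor $\sqrt T$ in (2) must be removed.

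Let $U$ be a Haar distributed $N\times N$ unitary matrix over the real numbers, complex numbers or quaternions, and let $\beta=1,2,4$ be the real dimension of the field. Eigenvalues and secular determinants of quaternion matrices refer to their complex representation of double size. In traces and minors of Hermitian matrices, each Kramers pair is counted once. For $\beta=1$ we give $U$ the density $1+\nu\det(-U)$ with respect to Haar measure. Thus $\nu=0$ is the whole group, while $\nu=\pm1$ fixes the topological index $\det(-U)$.

The numbers $T_a\le1$ may depend on $N$, and they may be negative, which allows for amplification. Our assumption is that

$$\Phi_N(x)=\prod_{a=1}^N(1-xT_a)\longrightarrow\Phi(x)\tag{3}$$

locally uniformly in the complex plane. Expanding at $x=0$ shows that ${\rm Tr}\,T$ and ${\rm Tr}\,T^2$ are then bounded. Conversely, these two bounds give (3) along a subsequence, because $\ln|\Phi_N(x)|\le|x\,{\rm Tr}\,T|+\frac12|x|^2{\rm Tr}\,T^2$. By the Laguerre–Pólya theorem,

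$$\Phi(x)=e^{-\gamma x-\alpha x^2}\prod_a(1-t_ax)e^{t_ax},\qquad\alpha\ge0,\quad t_a\le1,\quad\sum_at_a^2<\infty.\tag{4}$$

We leave aside the degenerate case $\Phi=e^{-\gamma x}$, in which all resonance widths become equal.

We write the eigenvalues as

$$z=e^{-\zeta/N},\qquad\zeta=\xi+iy.\tag{5}$$

Convergence of the points $\zeta$ will mean convergence in law, together with all joint moments of linear statistics with continuous, compactly supported test functions. We may suppose that all $T_a<1$. Indeed, for each $N$ the spectrum is continuous in $T$, uniformly in $U$. Lowering the $T_a$ by an amount that vanishes fast enough therefore affects neither $\Phi$ nor the limit.

We begin with an exact formula, obtained by a partial Schur decomposition. The method of counting invariant subspaces is that of Dedieu and Shub and of Armentano *et al.* [14].

Let $V$ be another Haar matrix, and let $d_k$ be the leading principal minor of order $k$ of $V^\dagger GV$. Choose block sizes $n_1,\dots,n_r$ with sum $n$, and put $N'=N-n$. Factorize $V^\dagger GV=R^\dagger R$, where $R$ is block upper triangular with positive definite diagonal blocks $\sqrt{G_1},\dots,\sqrt{G_r},\sqrt{G'}$. With independent Haar matrices $h_j,h'$ of the matching sizes, set

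$$B_j=h_j\sqrt{G_j},\qquad B_{r+1}=A'=h'\sqrt{G'}.$$

Every $A$-invariant flag $\mathcal F$ with steps $n_1,\dots,n_r,N'$ brings $A$ to block triangular form. For Haar $U$ and any bounded function $f$ of the spectra of the diagonal blocks,

$$\Big\langle\sum_{\mathcal F}f\Big\rangle=\big\langle f(B_1,\dots,B_{r+1})\,|J|\big\rangle,\qquad J=\prod_{i<j\le r+1}{\det}_{\mathbb R}\big(X\mapsto X-B_jXB_i^{-1}\big).\tag{6}$$

To prove this, consider the manifold of pairs $(U,\mathcal F)$ with $A\mathcal F=\mathcal F$. Differentiating this relation shows that the component of $\dot UU^{-1}$ tangent to the flag manifold is $(1-dA)\dot{\mathcal F}$. The component along the stabilizer of $\mathcal F$ is free. The differential $dA$ is block triangular, with diagonal blocks $X\mapsto B_jXB_i^{-1}$. Hence the projection onto $U$ has Jacobian $|J|$. The area formula gives (6) with no extra constant, since the volume of the group is the volume of the flag manifold times that of the stabilizer.

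It remains to identify the law of the blocks. Let $\mathcal F$ be spanned by the columns of $V$, and write $\sqrt G\,V=QR$ with $Q$ unitary. The flag is invariant exactly when $V^\dagger UQ$ is block diagonal, and then $V^\dagger AV={\rm diag}(h_1,\dots,h_r,h')R$. This proves (6).

Take for $f$ the indicator of $J=0$ or, when $\beta=4$, of $h_1=\pm1$. We see that the eigenvalues are almost surely simple. Choosing flags then amounts to choosing ordered lists of eigenvalues. We use blocks of size one, except that a conjugate pair for $\beta=1$ needs a block of size two.

Let $u_j=1/z_j=e^{\zeta_j/N}$, $j=1,\dots,m$, be the inverse eigenvalues of $B_1,\dots,B_r$. A conjugate pair is listed as $(\bar\zeta,\zeta)$ with $y>0$. For $\beta=1,4$,

$$J=P\,{\prod_{i<j}}'\Big(1-\frac{u_i}{u_j}\Big),\qquad P=\prod_{j=1}^m\det(1-u_jA'),$$

where the prime omits pairs of indices within one block. For $\beta=2$, $J$ is the squared modulus of this expression.

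As in [14,15], we expand the secular determinants in characters. With $\Delta(u)=\prod_{i<j}(u_j-u_i)$, the dual Cauchy identity reads

$$\Delta(u)P=\sum_{0\le l_1\le\dots\le l_m\le N'}\det\big[u_j^{\,l_i+i-1}\big]\;s_{[l]}(-A'),\tag{7}$$

where $s_{[l]}$ is the Schur function whose diagram has columns $l_1,\dots,l_m$.

Let $\chi(k_1,\dots,k_p)$ be the average, over Haar $h$, of the product of the leading minors of orders $k_1,\dots,k_p$ of $h^\dagger G'h$. This is the zonal polynomial normalized to one at $G'=1$. The classical integrals over $h'$ are [16]

$$\begin{aligned}
\beta=2:&\quad\big\langle s_{[k]}(-A')\,\overline{s_{[k']}(-A')}\big\rangle=\delta_{kk'}\,\chi(k),\\
\beta=4:&\quad\big\langle s_{[2k_1,\dots,2k_p]}(-A')\big\rangle=\chi(k),\\
\beta=1:&\quad\big\langle s_{[k_1,k_1,\dots,k_p,k_p]}(-A')\big\rangle=\chi(k),\\
&\quad\big\langle\det(-h')\,s_{[k_1,k_1,\dots,k_p,k_p,N']}(-A')\big\rangle=\sqrt{\det G'}\,\chi(k).
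\end{aligned}\tag{8}$$

Empty columns are ignored, and all other diagrams average to zero. The last line follows from the preceding one, because adding a full column multiplies a Schur function by the determinant.

Given the first $n$ columns of $V$, the Schur complement $G'$ has a conjugation invariant law. In the average over $V$ we may therefore replace $\chi(k)$ by $\prod_i(d_{n+k_i}/d_n)$. Eqs. (6)–(8) are exact for every $N$ and every rank.

Two facts control the limit $N\to\infty$. The first concerns a corner of fixed size and is familiar from [17]. The first $n$ columns of $V$ can be written as $Y(Y^\dagger Y)^{-1/2}$, where $Y$ has independent Gaussian entries of unit variance and $Y^\dagger Y/N\to1$. For a small Hermitian matrix $X$ with eigenvalues $x_j$,

$$\Big\langle\exp\Big(\tfrac\beta2\,{\rm Re\,Tr}\,XY^\dagger TY\Big)\Big\rangle=\prod_j\Phi_N(x_j)^{-\beta/2}\longrightarrow\prod_j\Phi(x_j)^{-\beta/2}.\tag{9}$$

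Hence the $n\times n$ corner of $NV^\dagger TV$ converges in law to a conjugation invariant matrix $W$. By the product form of (9), the diagonal blocks $W_j$ of $W$ are independent. Off-diagonal blocks enter $G_j$ only at order $N^{-2}$, so $N(1-G_j)\to W_j$ jointly in law.

In particular, for a block of size one, $\xi=-\frac N2\ln G_j$ has a limiting density $w_\beta$, determined for small $x$ by

$$\int e^{\beta x\xi}\,w_\beta(\xi)\,d\xi=\Phi(x)^{-\beta/2}.\tag{10}$$

The density exists because, by (4), the law has a Gaussian or gamma convolution factor. We also note that each $N(V^\dagger TV)_{jj}$ has bounded moments of all orders. This follows from (9) and Jensen's inequality, since the length and direction of a Gaussian vector are independent.

The second fact is that minors of every order are self-averaging:

$$\max_{0\le k\le N}\big\langle|d_k-\Phi(k/N)|^p\big\rangle\longrightarrow0\qquad\text{for every }p\ge1.\tag{11}$$

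To see this, observe that $\langle d_k\rangle$ is a symmetric polynomial in the $1-T_a$, homogeneous of degree $k$, and equal to one at $T=0$. It is affine in each variable, since each enters through a term of rank one. In terms of elementary symmetric functions, therefore,

$$\langle d_k\rangle=\frac{e_k(G)}{\binom Nk}=\sum_j(-1)^je_j(T)\,\frac{\binom kj}{\binom Nj}.\tag{12}$$

The last ratio differs from $(k/N)^j$ by at most $j^2/N$. Cauchy's estimate and (3) give $|e_j(T)|\le C2^{-j}$. Thus $\langle d_k\rangle=\Phi_N(k/N)+O(1/N)$, uniformly in $k$.

For the fluctuations we may take $V$ in $SO(N)$, $SU(N)$ or $Sp(N)$. These groups satisfy a logarithmic Sobolev inequality with constant $O(1/N)$ in the Hilbert–Schmidt metric [18]. Let $\tau$ be the trace of the $k\times k$ corner of $V^\dagger TV$. It has bounded mean and Lipschitz constant at most $2({\rm Tr}\,T^2)^{1/2}$, so every $\langle e^{-p\tau}\rangle$ is bounded.

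The eigenvalues of that corner do not exceed one. Hence $0\le d_k\le e^{-\tau}$, and the adjugate of the corresponding corner of $V^\dagger GV$ has norm at most $e^{1-\tau}$. It follows that $|\nabla d_k|\le Ce^{-\tau}$, and the Poincaré inequality gives ${\rm Var}\,d_k=O(1/N)$. All moments of $d_k$ are bounded, so (11) follows.

We can now pass to the limit in (6) for $\beta=2,4$. On the support of a test function all powers $u_j^p$, $p\le N$, are bounded, and $d_n\to1$. By (11) and Hölder's inequality, $\chi(k)$ may be replaced by $\prod_i\Phi(x_i)$ with $x_i=k_i/N$. The sums over $k$ then become Riemann sums.

For $\beta=2$, each $y_j$ has density $1/(2\pi N)$, and the sum divided by $N^n$ tends to

$$\frac1{n!}\int_{[0,1]^n}\big|\det[e^{x_i\zeta_j}]\big|^2\prod_i\Phi(x_i)\,dx_i .$$

Andréief's identity gives *the limiting correlation functions for the unitary group*:

$$R_n=\prod_{j=1}^n\frac{w_2(\xi_j)}{2\pi}\;\det\big[K(\zeta_i+\bar\zeta_j)\big]_{i,j=1}^n,\qquad K(\zeta)=\int_0^1e^{x\zeta}\,\Phi(x)\,dx.\tag{13}$$

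For one channel, $\Phi=1-Tx$ and $w_2=(2/T)e^{-2\xi/T}$ on $\xi>0$. The substitution $x=(1-\lambda)/2$ then gives the formula of [1]. A polynomial $\Phi$ is the case of [5], and a Gaussian $\Phi$ gives the almost-Hermitian kernel of [19].

For $\beta=4$ we have $m=2n$. The angle $\theta=y/N$ of $h_j$ has the law $\frac2\pi\sin^2\theta\,d\theta\simeq2y^2dy/(\pi N^3)$. The factor of $\Delta(u)$ omitted from $J$ contributes $N/(2iy)$ for each pair, and the sum over $k_1,\dots,k_{2n}$ contributes $N^{2n}$. The powers of $N$ cancel, leaving the integral of $\det[e^{2x_i\zeta_j}]\prod_i\Phi(x_i)$ over $0<x_1<\dots<x_{2n}<1$. De Bruijn's identity gives *the limiting correlation functions for the symplectic group*, for $y_j>0$:

$$\begin{aligned}
R_n&=\prod_{j=1}^n\frac{y_j\,w_4(\xi_j)}{\pi i}\;{\rm Pf}\big[Q(\zeta,\eta)\big]_{\zeta,\eta\in(\bar\zeta_1,\zeta_1,\dots,\bar\zeta_n,\zeta_n)},\\
Q(\zeta,\eta)&=\int_0^1\!\!\int_0^1{\rm sgn}(x'-x)\,e^{2x\zeta+2x'\eta}\,\Phi(x)\Phi(x')\,dx\,dx'.
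\end{aligned}\tag{14}$$

The orthogonal group needs more work, because $J$ changes sign and $|J|$ is not a polynomial. We apply (6) to $f\,{\rm sgn}J$ and remove the signs afterwards. Take $k$ real points $\xi_1<\dots<\xi_k$, followed by $l$ conjugate pairs, so that $m=k+2l$.

A real point requires $h_j=1$ and has weight $w_1/2$. A pair requires $h_j$ to be a rotation by some angle $\theta$, which has weight $d|\theta|/2\pi$. Comparing the trace and determinant of $B_j$ gives

$$\xi=-\tfrac N4\ln\det G_j,\qquad\cos\theta=c\,\cos\frac yN,\qquad c=\frac{2(\det G_j)^{1/4}}{{\rm Tr}\sqrt{G_j}}\le1.$$

In the limit, $\xi={\rm Tr}\,W_j/4$ has density $w_2$. Also $N\sqrt{1-c^2}\to\delta$, where $4\delta$ is the distance between the eigenvalues of $W_j$. The derivative $N\,d|\theta|/dy$ is at most one and tends to $y/\sqrt{y^2+\delta^2}$. Including the factor $N/(2iy)$, a pair has weight $v(\zeta)/i$, where

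$$v(\zeta)=\frac{w_2(\xi)}{4\pi}\Big\langle(y^2+\delta^2)^{-1/2}\;\Big|\;{\rm Tr}\,W_j=4\xi\Big\rangle.$$

This weight is explicit in terms of $\Phi$. Continuing (9) to $X={\rm diag}(x+it,x-it)$ and averaging over rotations gives $\langle e^{2x\xi}J_0(2t\delta)\rangle=|\Phi(x+it)|^{-1}$, with $J_0$ the Bessel function. Its Laplace transform yields, for small real $x$,

$$\int e^{2x\xi}\,v(\xi+iy)\,d\xi=\frac1{2\pi}\int_0^\infty\frac{e^{-2ty}\,dt}{|\Phi(x+it)|}.\tag{15}$$

Next we evaluate (7). The density of $U$ has become $1+(-1)^m\nu\det(-h')$. By (8), the columns of a contributing diagram come in equal pairs, with these exceptions. The term proportional to $\nu$ has one extra column of length $N'$, and one empty column is added whenever needed to make the total $m$.

Regard the determinant in (7) as the exterior product of vectors $c_p=(u_j^p)_{j\le m}$, and let $e(x)=(e^{x\zeta_j})_{j\le m}$. Two equal columns give

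$$c_p\wedge c_{p+1}=c_p\wedge(c_{p+1}-c_p)=\frac1N\big[e(x)\wedge e'(x)+o(1)\big],\qquad x=p/N.$$

The unpaired empty and full columns give $e(0)$ and $e(1)$. Put $q=\nu\sqrt{\Phi(1)}$ and $\omega=\int_0^1\Phi\,e\wedge e'\,dx$. The average of $\Delta(u)P$ then tends to the top component of

$$\begin{aligned}
e^\omega+q\,e(0)\wedge e^\omega\wedge e(1)&=e^\Omega&&(m\text{ even}),\\
[e(0)-q\,e(1)]\wedge e^\omega&=[e(0)-q\,e(1)]\wedge e^\Omega&&(m\text{ odd}),
\end{aligned}$$

where $\Omega=\omega+q\,e(0)\wedge e(1)$. This is the Pfaffian of

$$D(\zeta,\eta)=(\eta-\zeta)K(\zeta+\eta)+q\,(e^\eta-e^\zeta),\tag{16}$$

bordered for odd $m$ by the first row $1-qe^{\zeta_j}$.

We shall need this limit with the real points ranging over a whole half-line $\xi_i\le L$, the pairs staying in a bounded set. There each determinant in (7), multiplied by $N$ for each pair of columns, is at most $C\prod_i(1+|\xi_i|)$. Division by the $y_j$ preserves the bound, since the determinant is analytic and vanishes when two arguments coincide. The $|u_j|$ and $d_n$ are bounded below. Finally, $-\xi_i\le-\frac N2(V^\dagger TV)_{ii}$, which has bounded moments. The integrands are thus uniformly integrable, and the limit is justified as before.

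To write the outcome, we supplement the points $\zeta\in\mathbb C$ by symbols $\hat a$, $-\infty\le a<\infty$, which we call marks. Define an antisymmetric pairing by

$$\begin{aligned}
(\zeta,\eta)&=D(\zeta,\eta),\\
(\hat a,\eta)&=S(a,\eta)=1-qe^\eta+\int_{-\infty}^aD(\xi,\eta)\,w_1(\xi)\,d\xi,\\
(\hat a,\hat b)&=\int_a^bS(a,\eta)\,w_1(\eta)\,d\eta-{\rm sgn}(b-a).
\end{aligned}\tag{17}$$

The last line is antisymmetric because $D\,w_1w_1$ integrates to zero over a square. The Pfaffian of a list of points and marks means the Pfaffian of its matrix of pairings. The border found above is the pairing with the mark at $-\infty$.

Let $Z=\sum f(\zeta_1,\dots,\zeta_l)$, summed over distinct eigenvalues with $y>0$. Here $f$ is continuous and compactly supported in the closed upper half-plane in each variable. For a list $\mathfrak a$ of even length, write

$$\{\mathfrak a\}=\int f\;{\rm Pf}(\mathfrak a,\bar\zeta_1,\zeta_1,\dots,\bar\zeta_l,\zeta_l)\prod_j\frac{v(\zeta_j)}i\,d^2\zeta_j.$$

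We handle the signs with spin variables, as in [20]. Let $\mathcal N_I$ be the number of real points in $I$, and let $\sigma(a)=(-1)^{\mathcal N_{(-\infty,a]}}$. At a real point, $\sigma$ jumps by $j(\xi)=-2\sigma(\xi-0)$. The negative factors of $J$ associated with $\xi_i$ come from the real points below $\xi_i$ other than $\xi_1,\dots,\xi_{i-1}$. Hence

$${\rm sgn}\,J=(-1)^{k(k-1)/2}\prod_i\sigma(\xi_i-0).$$

Collecting the factors, we have shown that

$$\Big\langle Z\sum_{\xi_1<\dots<\xi_k}g(\xi)\prod_ij(\xi_i)\Big\rangle\longrightarrow(-1)^{\lceil k/2\rceil}\int_{\xi_1<\dots<\xi_k}g(\xi)\,\{\xi_1,\dots,\xi_k\}\prod_iw_1(\xi_i)\,d\xi_i,\tag{18}$$

with the mark at $-\infty$ placed first when $k$ is odd. This holds for every bounded, almost everywhere continuous $g$ supported in $\xi_i\le L$.

Despite its signs, (18) controls the number of real points. The jumps alternate, so the sum of $\prod j(\xi_i)$ over subsets of $2p$ points in an interval $I$ equals $(-4)^p\binom{\lfloor\mathcal N_I/2\rfloor}p$. For $I$ bounded above this gives

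$$\Big\langle\binom{\lfloor\mathcal N_I/2\rfloor}p\Big\rangle\longrightarrow4^{-p}\int_{\xi_1<\dots<\xi_{2p}\ {\rm in}\ I}{\rm Pf}(\xi_1,\dots,\xi_{2p})\prod_iw_1(\xi_i)\,d\xi_i.\tag{19}$$

In particular, all moments of $\mathcal N_I$ are bounded.

Eq. (18) also determines the spin correlations:

$$\big\langle\sigma(a_1)\cdots\sigma(a_{2p})\,Z\big\rangle\longrightarrow(-1)^p\,\{\hat a_1,\dots,\hat a_{2p}\},\qquad a_1\le\dots\le a_{2p}.\tag{20}$$

Here two equal marks have pairing $-1$ in the order listed. Deleting two adjacent equal marks then changes only the sign of the Pfaffian, so the right side respects the relation $\sigma^2=1$.

To prove (20), fix a grid $-\infty=b_0<b_1<\dots<b_r$ and write $\sigma_i=\sigma(b_i)$, with $\sigma_0=1$. Both sides define linear functionals on polynomials in $\sigma_1,\dots,\sigma_r$, an odd monomial being completed by $\sigma_0$. By induction on $r$, these polynomials are spanned by the products $\prod_{i\in\Lambda}(\sigma_i-\sigma_{i-1})$ with $\Lambda\subset\{1,\dots,r\}$. It suffices to compare the two sides on such a product.

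By (17), a difference $\hat b_i-\hat b_{i-1}$ in an ordered list acts as a point $\xi$ integrated against $w_1$ over $(b_{i-1},b_i]$. On the other hand, $\sigma_i-\sigma_{i-1}$ is the sum of the jumps in that interval. The required equality is therefore exactly (18).

Now divide $(-L,L]$ into cells of length $\epsilon$. For a cell $I=(a,a']$, the parity of $\mathcal N_I$ is $\pi_I=-\frac12\sigma(a)[\sigma(a')-\sigma(a)]$. For distinct cells in increasing order, (20) and the same rule for differences give

$$\langle\pi_{I_1}\cdots\pi_{I_k}Z\rangle\longrightarrow2^{-k}\int_{I_1\times\dots\times I_k}\{\hat a_1,\xi_1,\dots,\hat a_k,\xi_k\}\prod_iw_1(\xi_i)\,d\xi_i.\tag{21}$$

Since $|D(\xi,\eta)|\le C|\eta-\xi|$, Eq. (19) with $p=1$ shows that some cell contains two points with probability at most $O(\epsilon)$ as $N\to\infty$. All counts have bounded moments. By the Cauchy–Schwarz inequality, replacing parities by occupation numbers therefore costs $O(\epsilon^{1/2})$ in total.

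Letting $\epsilon\to0$, we obtain *the limiting correlation function of $k$ real and $l$ complex eigenvalues for the orthogonal group*:

$$R_{k,l}=\prod_{i=1}^k\frac{w_1(\xi_i)}2\prod_{j=1}^l\frac{v(\zeta_j)}i\;{\rm Pf}\big(\hat\xi_1,\xi_1,\dots,\hat\xi_k,\xi_k,\bar\zeta_1,\zeta_1,\dots,\bar\zeta_l,\zeta_l\big).\tag{22}$$

The weights are given by (10) and (15), and the pairing by (16) and (17).

By Hadamard's inequality, the integrals of (13), (14) and (22) over $n$ points in a bounded set are at most $C^nn^{n/2}$. In (22) one first uses $v\le w_2/(4\pi y)$ and absorbs $1/y$ in the difference of the rows $\zeta$ and $\bar\zeta$. The limiting moments thus determine the law, which completes the proof of convergence for all three groups.

For contractions, $0\le T_a\le1$, assumption (3) loses no limits on this scale. If ${\rm Tr}\,T$ is bounded, so is ${\rm Tr}\,T^2$, and (3) holds along a subsequence. Suppose instead that ${\rm Tr}\,T\to\infty$. A diagonal entry of $Y^\dagger TY$ has mean ${\rm Tr}\,T$ and variance at most $2{\rm Tr}\,T$, so $\xi_1\to\infty$ in probability on the right of (6). Since $\chi\le1$, the integrands used above remain bounded for $\xi_j\le L$. The mean number of points in a bounded set therefore tends to zero. For real points one uses $\mathcal N_I=2\lfloor\mathcal N_I/2\rfloor+\pi_I$.

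Let us now count all positive eigenvalues of a real contraction with $\Phi(1)>0$, and call their number $\mathcal N$. We need (18) for $k=1,2$ and $l=0$ without the cutoff $L$. By (7), the integrands are at most $C(1+\sum\xi_i)e^{\sum\xi_i}$. For $p>1$ close to one,

$$\big\langle e^{p\sum\xi_i}\big\rangle=\big\langle d_k^{-pN/2}\big\rangle\le\Big\langle\det\big[(1-pV^\dagger TV)_{k\times k}\big]^{-N/2}\Big\rangle=\Phi_N(p)^{-k/2}.$$

The inequality is Bernoulli's. The last equality says that the Jacobian of $\sqrt{1-pT}$ acting on the Grassmannian has mean one. The right side is bounded, so the cutoff can be removed:

$$\lim\langle\mathcal N\rangle=\frac{1-\nu}2+\frac12\iint_{\xi<\eta}D(\xi,\eta)\,w_1(\xi)w_1(\eta)\,d\xi\,d\eta.$$

By (10), $\sqrt{\Phi(x)}\,e^{x\xi}w_1(\xi)$ is a probability density for each $0\le x\le1$. Let $X_x$ and $X'_x$ have this density, primed and unprimed variables being independent. Inserting (16) gives

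$$\lim\langle\mathcal N\rangle=\frac12+\frac14\int_0^1\big\langle|X_x-X'_x|\big\rangle\,dx-\nu\,{\rm Prob}(X_1<X'_0).\tag{23}$$

For $M$ channels of equal transmission $T<1$, $X_x$ is $T/(1-xT)$ times a gamma variable of shape $M/2$. Two independent gamma variables of this shape have mean distance $2\Gamma(\frac{M+1}2)/[\sqrt\pi\,\Gamma(\frac M2)]$. Thus, for every $M$,

$$\lim\langle\mathcal N\rangle=\frac12+\frac{\Gamma(\frac{M+1}2)}{2\sqrt\pi\,\Gamma(\frac M2)}\,\ln\frac1{1-T}-\nu\,I_{\frac{1-T}{2-T}}\Big(\frac M2,\frac M2\Big),\tag{24}$$

where $I$ is the regularized incomplete beta function. As $T\to0$ this tends to $(1-\nu)/2$, the mean number of zero modes of the closed system.

To weight the real points by a bounded test function, one evaluates that function at $\max(X_x,X'_x)$ inside the integral in (23). The other terms stay bounded in $M$. For large $M$, $X_x/M$ concentrates at $T/[2(1-xT)]$. Hence, in the sense of weak convergence on the scale $\xi\sim M$,

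$$R_{1,0}(\xi)\simeq\sqrt{\frac M{8\pi}}\,\frac1\xi\quad\text{for}\quad\frac{MT}2<\xi<\frac{MT}{2(1-T)},\qquad\lim\langle\mathcal N\rangle=\sqrt{\frac M{8\pi}}\,\ln\frac1{1-T}+O(1).\tag{25}$$

The conjecture (2) was made for continuous time, so we finish by showing that the two descriptions have the same limit. Let $iH$ be real antisymmetric, with independent centred Gaussian entries of variance $1/N$ above the diagonal. Let $\kappa={\rm diag}(\kappa_1,\dots,\kappa_M,0,\dots,0)$, with $M$ and $0<\kappa_a\le1$ fixed. This is the class D model of [13]. *As $N\to\infty$ with fixed parity, the eigenvalues $E$ of $H-i\kappa$, scaled as $\zeta=2iNE$, converge in law to the process (22) with*

$$T_a=\frac{4\kappa_a}{(1+\kappa_a)^2},\qquad\nu=(-1)^N.\tag{26}$$

To prove this, write the eigenvalues of $H$ as $y_j/2N$ and those of $U$ as $e^{-iy_j/N}$, with $|y_j|\le\pi N$ in the latter case. Let $\psi_j$ be the first $M$ components of the normalized eigenvectors. Note that $\sqrt{1-T_a}=(1-\kappa_a)/(1+\kappa_a)$. In both models, the ratio of the perturbed to the unperturbed secular determinant is a constant times the $M\times M$ determinant

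$$\det[1+\kappa\,\mathcal G(\zeta)],\qquad\mathcal G(\zeta)=N\sum_j\varphi(iy_j-\zeta)\,\psi_j\psi_j^\dagger.$$

Here $\varphi(t)=2/t$ for $H$, and $\varphi(t)=N^{-1}\coth(t/2N)$ for $U$.

The unperturbed spectra are classical [18,21]. In both models the positive $y_j$ converge to the determinantal process with kernel

$$\frac{\sin\frac12(y-y')}{\pi(y-y')}+\nu\,\frac{\sin\frac12(y+y')}{\pi(y+y')}.$$

There is a zero mode exactly when $\nu=-1$. The mean number of $|y_j|\le t$ is $O(t)$ for $t\ge1$, uniformly in $N$. Both ensembles are invariant under orthogonal conjugation, so their real eigenbases may be taken Haar distributed and independent of the spectra. Finitely many entries of these bases, multiplied by $\sqrt N$, become independent Gaussians. The part of $\mathcal G$ with $|y_j|\le\rho$ therefore has the same limit law in the two models, for each fixed $\rho$.

The remainder is small, by a truncation argument of the kind used in [22]. Take $|\zeta|\le2L$ and $\rho>4L$, and put $\Sigma=\sum_{|y_j|>\rho}y_j^{-2}$, so that $\langle\Sigma\rangle=O(1/\rho)$. For a fixed matrix $B$ and Haar orthogonal $O$, the entry $N(O^TBO)_{ab}$ has mean $\delta_{ab}{\rm Tr}\,B$ and variance at most $C\,{\rm Tr}\,B^\dagger B$. Given the spectrum, the remainder thus has variance $O(\Sigma)$. Its mean is also $O(\Sigma)$, as one sees by pairing $y_j$ with $-y_j$. By Cauchy's formula, its supremum over $|\zeta|\le L$ tends to zero in probability as $\rho\to\infty$, uniformly in $N$.

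Consequently the analytic functions

$$\det[1+\kappa\,\mathcal G(\zeta)]\prod_{|y_j|\le2L}(\zeta-iy_j),\qquad|\zeta|<L,$$

have a common limit law. The limit is not identically zero: for $\xi<0$ the Hermitian part of $\mathcal G$ is nonnegative, so the determinant has modulus at least one. Hurwitz's theorem now proves the claim.

The points of (22) are simple. By reflection symmetry, each real point is therefore the limit of a pole lying exactly on the imaginary energy axis. Fatou's lemma shows that the lower limit of the mean number of such poles in the Gaussian model is at least (24). For large $M$ this exceeds (2) by the factor $T^{-1/2}$. The conjecture thus fails for every $0<T<1$ when $N\to\infty$ is taken before $M\to\infty$, and the limiting resonance process obeys (25) instead.

---

[1] Y. V. Fyodorov, arXiv:nlin/0002034 (2000).

[2] Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957 (2026).

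[3] A. Altland and M. R. Zirnbauer, *Phys. Rev. B* **55**, 1142 (1997).

[4] K. Życzkowski and H.-J. Sommers, *J. Phys. A* **33**, 2045 (2000).

[5] Y. V. Fyodorov and H.-J. Sommers, *JETP Lett.* **72**, 422 (2000); *J. Phys. A* **36**, 3303 (2003).

[6] Y. V. Fyodorov and B. A. Khoruzhenko, *Phys. Rev. Lett.* **83**, 65 (1999).

[7] Y. Wei and Y. V. Fyodorov, arXiv:0809.2726; M. Kieburg and H. Kösters, *Random Matrices Theory Appl.* **5**, 1650015 (2016).

[8] B. A. Khoruzhenko, H.-J. Sommers and K. Życzkowski, *Phys. Rev. E* **82**, 040106(R) (2010); P. J. Forrester, *J. Stat. Mech.* P12018 (2010).

[9] B. A. Khoruzhenko and S. Lysychkin, arXiv:2111.02381.

[10] J. R. Ipsen and M. Kieburg, *Phys. Rev. E* **89**, 032106 (2014).

[11] R. Killip and R. Kozhan, *Commun. Math. Phys.* **349**, 991 (2017), arXiv:1501.05160.

[12] Y. Li and B. Valkó, arXiv:2310.14995.

[13] S. Mi, D. I. Pikulin, M. Marciani and C. W. J. Beenakker, *JETP* **119**, 1018 (2014), arXiv:1405.6896, Eqs. (20) and (21).

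[14] J.-P. Dedieu and M. Shub, *Astérisque* **287**, 1 (2003); D. Armentano, G. Chinta, S. Sahi and M. Shub, arXiv:2206.01091.

[15] Y. V. Fyodorov and B. A. Khoruzhenko, *Commun. Math. Phys.* **273**, 561 (2007).

[16] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Ch. VII; J. Faraut and A. Korányi, *Analysis on Symmetric Cones* (Oxford, 1994), Ch. XI.

[17] G. Olshanski and A. Vershik, *Amer. Math. Soc. Transl. Ser. 2* **175**, 137 (1996).

[18] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge, 2019), Chs. 3 and 5.

[19] Y. V. Fyodorov, B. A. Khoruzhenko and H.-J. Sommers, *Phys. Rev. Lett.* **79**, 557 (1997).

[20] R. Tribe and O. Zaboronski, *J. Math. Phys.* **55**, 063304 (2014); S. Matsumoto and T. Shirai, *Electron. J. Probab.* **18**, no. 49 (2013).

[21] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004), Ch. 13.

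[22] M. Aizenman and S. Warzel, *Probab. Theory Relat. Fields* **163**, 61 (2015).
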